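\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,tikz,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\SYT{SYT}
\DeclareMathOperator\Inv{Inv}
\newcommand{\sh}{{\lambda/\mu}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\newcommand{\Ldown}{\mathfrak{L}_{\downarrow}}
\newcommand{\Lup}{\mathfrak{L}^{\uparrow}}
\newcommand{\panel}[1]{
\draw[red!70,very thick] (1,-2)--(2,-1) (1,-3)--(2,-2)
  (2,-3)--(2.5,-2.5)--(2.5,-1.5)--(3.5,-1.5)--(4,-1);
\foreach \x/\y/\z in {#1}{
  \draw[gray] (\y-.5,-\x-.5) rectangle ++(1,1);
  \node[fill=white,inner sep=1pt] at (\y,-\x) {$\mathsf{\z}$};}}

\title{A short proof that the two rowmotions\\ on standard Young tableaux agree}
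\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elizalde and Striker defined rowmotion on the standard Young tableaux of a skew shape by turning one family of lattice paths, the ladders, into another, the chutes. They proved that this map equals Barnard's rowmotion on a semidistributive lattice of tableaux. We give a short, self-contained proof of their theorem. A row-by-row insertion shows that every noncrossing family of paths is the set of ladders of exactly one tableau. A comparison of inversions then shows that an edge of the lattice carries the same path as its join-irreducible label, without constructing that label.
\end{abstract}

\section{Introduction}

Rowmotion began as a permutation of the order ideals of a finite poset \cite{BS,CF,SW}, and Barnard \cite{Barnard} extended it to a permutation $\kappa$ of any finite semidistributive lattice. One such lattice is the set $\SYT(\sh)$ of standard Young tableaux of a skew shape, with an order studied by Bj\"orner and Wachs \cite{BW}. Elizalde and Striker \cite{ES} recently found a direct description of $\kappa$ in this case. They attach to a tableau $T$ two families of paths, its ladders $\La(T)$ and its chutes $\chi(T)$. They show that $\La$ and $\chi$ are bijections onto the set of noncrossing families, and their main theorem \cite[Thm.~4.14]{ES} states that $\rho=\chi^{-1}\circ\La$ equals $\kappa$.

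The goal of this paper is to simplify both halves of their proof, for all skew shapes.

The first half is the bijectivity of $\La$. In \cite[Thm.~3.8]{ES}, a family of paths is split into components, a recursive search selects the next component to fill, and existence and uniqueness are derived from a left-to-right property of that search. This follows Reading's treatment of arc diagrams of permutations \cite[Thm.~3.1]{Reading}, which rests on proving that a relation between components is acyclic. We never order components. Instead we mark the points where paths pass through rows, so that only adjacent rows interact, and then insert the rows one at a time. Every insertion is forced, which gives existence and uniqueness together (Lemma~\ref{lem:tour}).

The second half is the equality $\rho=\kappa$. In \cite{ES}, tableaux are embedded in the weak order, Reading's formula for canonical join representations \cite[Thm.~2.4]{Reading} is applied, and the joinands are translated back into tableaux. We replace these steps by one observation: if two comparable tableaux have ladders with the same ends, then those ladders are equal. This identifies the edge labels in a few lines (Lemma~\ref{lem:label}). Our proofs use no result of \cite{ES} or \cite{Reading}. The lattice theory that we quote serves only to define $\kappa$.

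Several of the ideas have precedents. Recording the rows passed between consecutive entries is the idea behind Elizalde's arrow encodings \cite[Sec.~3.2]{Elizalde}. Building a word level by level is familiar from the Fran\c{c}on--Viennot bijection \cite{FV} and from area sequences of Dyck paths \cite[Ch.~3]{Haglund}, and Lemma~\ref{lem:tour} is a variant of these constructions. For permutations, the conclusion of Lemma~\ref{lem:label} is contained in \cite[Prop.~2.3]{Reading}, where it is proved by writing down the minimal element and its inversions; see also \cite{AP,Shards}.

Section~\ref{sec:background} fixes notation for tableaux and paths. Section~\ref{sec:ladders} proves that $\La$ and $\chi$ are bijections. Section~\ref{sec:kappa} proves the main theorem, and ends by recovering the semidistributivity of the lattice from the same lemmas.

\section{Background on tableaux and lattice paths}\label{sec:background}

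\subsection{Standard Young tableaux}

Fix a skew shape $\sh$ with $n$ cells, in English notation, where $\lambda$ has $k$ rows. Its cells are the pairs $(r,c)$ with $1\le r\le k$ and $\mu_r<c\le\lambda_r$, and row $1$ is the highest. A cell is \emph{northeast} of another if it is strictly higher and strictly further right.

For $T\in\SYT(\sh)$, let $T(C)$ be the entry in the cell $C$, and let $C_i$ be the cell with entry $i$. Entries increase along rows and down columns, so a cell that is higher than $C$ and has a larger entry is northeast of $C$. We call $i$ an \emph{ascent} if $C_{i+1}$ is higher than (hence northeast of) $C_i$, and a \emph{high descent} if $C_i$ is northeast of $C_{i+1}$.

\subsection{Noncrossing families of paths}

Let $D=(a,d)$ be northeast of $C=(b,c)$. A \emph{path} with \emph{lower end} $C$ and \emph{upper end} $D$ goes from the center of $C$ to its northeast corner, follows grid lines north and east to the southwest corner of $D$, and stops at the center of $D$. As is implicit in \cite{ES}, it must stay weakly between the boundaries of $\mu$ and $\lambda$.

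Give cell centers their integer coordinates. For $a\le r\le b$, let $P(r)$ be the column coordinate at which the path $P$ meets the center line of row $r$. This identifies paths from $C$ to $D$ with sequences
\begin{equation}\label{eq:path}
c=P(b)<P(b-1)\le\dots\le P(a+1)<P(a)=d,
\qquad P(r)\in\{\mu_r+\tfrac12,\mu_r+\tfrac32,\dots,\lambda_r+\tfrac12\}\ \text{ for }a<r<b.
\end{equation}

Say that $P$ is \emph{weakly left of} $Q$ if $P(r)\le Q(r)$ in every row that both paths meet. Two paths are \emph{noncrossing} if one of them is weakly left of the other. This is the geometric condition of \cite{ES}, which allows paths to touch and share steps, because a path has at most one horizontal run between consecutive center lines.

\begin{definition}
Let $\F_\sh$ be the set of families of pairwise noncrossing paths in which no two paths have the same lower end and no two have the same upper end.
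\end{definition}

\section{Rowmotion via chutes and ladders}\label{sec:ladders}

\subsection{The paths of a tableau}

For $T\in\SYT(\sh)$, let $\nu^j$ be the partition formed by $\mu$ and the cells $C_1,\dots,C_j$. If $i$ is an ascent or a high descent, then both $C_i$ and $C_{i+1}$ can be added to $\nu^{i-1}$. Let $P_i$ be the path that joins them along the boundary of $\nu^{i-1}$. In each row strictly between its ends, the cells on its left are those with entries less than $i$. In every row that it meets,
\begin{equation}\label{eq:Pi}
P_i(r)=\tfrac12\bigl(1+\nu^{i-1}_r+\nu^{i+1}_r\bigr).
\end{equation}

\begin{definition}[\cite{ES}]
The sets of \emph{ladders} and \emph{chutes} of $T$ are, respectively,
\[
\La(T)=\{P_i: i\text{ is an ascent}\},\qquad \chi(T)=\{P_i: i\text{ is a high descent}\}.
\]
\end{definition}

By \eqref{eq:Pi}, $P_i$ is weakly left of $P_j$ whenever $i<j$. Either end of a ladder determines its index $i$, and likewise for chutes. Hence $\La(T)$ and $\chi(T)$ belong to $\F_\sh$.

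\subsection{Recovering a tableau one row at a time}

We begin with a lemma about words. Let $X_1,\dots,X_k$ be disjoint, finite, totally ordered sets, called \emph{levels}, with $X_1$ the highest. For each $r<k$, suppose we are given an order-preserving partial matching between $X_{r+1}$ and $X_r$. The matched pairs $(x,y)$, with $x\in X_{r+1}$ and $y\in X_r$, are called \emph{links}.

A \emph{shuffle} is a word that uses every element of every level once and lists each level in increasing order. A \emph{rise} of a shuffle is a pair $(x,y)$ such that $y$ immediately follows $x$ and lies in a higher level. A \emph{tour} is a shuffle whose rises are exactly the links.

\begin{lemma}\label{lem:tour}
There is exactly one tour.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Let $(x_1,y_1),\dots,(x_m,y_m)$ be the links from $X_k$ to $X_{k-1}$, with $x_1<\dots<x_m$ and $y_1<\dots<y_m$. Cut $X_k$ after each $x_t$. This gives blocks $B_1,\dots,B_m$ ending in $x_1,\dots,x_m$, and a last block $B_{m+1}$, possibly empty.

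In a tour, $x_t$ is followed by $y_t$, and any other letter of $X_k$ either is followed by its successor in $X_k$ or ends the word. So every tour arises from a shuffle $w$ of $X_1,\dots,X_{k-1}$ by inserting $B_t$ just before $y_t$ for $t\le m$, and appending $B_{m+1}$.

For any shuffle $w$, this insertion produces a shuffle, since $y_1<\dots<y_m$. It creates the rises $(x_t,y_t)$ and no others. It destroys none, because no rise of $w$ ends in the lowest level $X_{k-1}$. Thus the result is a tour if and only if $w$ is a tour of the first $k-1$ levels.
\end{proof}

Now fix $F\in\F_\sh$. For each $P\in F$ and each row $r$ strictly between its ends, place a \emph{rung} $(P,r)$ in row $r$ at column $P(r)$. Let $X_r$ consist of the cells and rungs of row $r$, ordered by column. Only rungs can share a column. We break such ties by looking upward, ordering the rungs $(P,r)$ lexicographically by the sequences $(P(r),P(r-1),\dots)$. None of these sequences is an initial segment of another, since only their last terms are integers and the paths have different upper ends. So $X_r$ is totally ordered, and for $P\neq Q$,
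\begin{equation}\label{eq:rungs}
\text{if $P$ is weakly left of $Q$, then the rung $(P,r)$ precedes the rung $(Q,r)$.}
\end{equation}

A path of $F$ has one point, an end or a rung, in each row that it meets. Link its points in adjacent rows. Suppose that two paths meet both rows $r+1$ and $r$. Their points are distinct in each of these rows, since they share neither a lower end nor an upper end. One path is weakly left of the other, and its point comes first in both rows, by column or by \eqref{eq:rungs}. Hence the links form order-preserving partial matchings, and Lemma~\ref{lem:tour} gives a unique \emph{tour of $F$}.

\begin{theorem}[{\cite[Thm.~3.8]{ES}}]\label{thm:La}
The map $\La:\SYT(\sh)\to\F_\sh$ is a bijection. Its inverse numbers the cells in their order of appearance in the tour.
\end{theorem}

\begin{proof}
Suppose that $\La(T)=F$. Write down $C_1C_2\cdots C_n$, and for each ascent $i$ insert the rungs of $P_i$, from bottom to top, between $C_i$ and $C_{i+1}$. The rises of this word are the links. The word is also a shuffle: the cells of each row appear in order, a rung follows exactly those cells of its row that are on its left, and the rungs of each row appear in order by \eqref{eq:Pi} and \eqref{eq:rungs}. So the word is the tour of $F$, and $F$ determines $T$.

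Conversely, take any $F\in\F_\sh$, and let $T$ number the cells in the order of its tour. The rows of $T$ increase. Suppose that a cell $(r+1,c)$ came before the cell $(r,c)$. The tour climbs one level at a time, so between these cells it would use a link from $X_{r+1}$ to $X_r$. The path $P$ of this link would satisfy $P(r+1)\ge c\ge P(r)$, which \eqref{eq:path} forbids. Hence $T$ is standard.

Each $P\in F$ appears in the tour as a run of consecutive letters: its lower end, its rungs, its upper end. Its ends are therefore $C_i$ and $C_{i+1}$ for some ascent $i$. In each intermediate row, the cells left of $P$ are those that precede the rung, namely those with entries less than $i$. Thus $P=P_i$. Every ascent $i$ arises in this way, since the tour has a rise between $C_i$ and $C_{i+1}$, and this rise is a link of some path. So $\La(T)=F$.
\end{proof}

For the family in Figure~\ref{fig:example}, the three rows are inserted as follows, with new blocks in parentheses:
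\[
\mathsf{abcd}\ \longrightarrow\ \mathsf{a\,(e)\,bc\,(f{\bullet})\,d\,(g)}\ \longrightarrow\ \mathsf{aebc\,(h)\,f\,(i)\,{\bullet}\,dg}.
\]

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.75]
\panel{1/1/a,1/2/b,1/3/c,1/4/d,2/1/e,2/2/f,2/3/g,3/1/h,3/2/i}
\fill (2.5,-2) circle (.11);
\node at (2.5,-4.1) {$F$};
\begin{scope}[shift={(6,0)}]
\panel{1/1/1,1/2/3,1/3/4,1/4/8,2/1/2,2/2/6,2/3/9,3/1/5,3/2/7}
\node at (2.5,-4.1) {$T=\La^{-1}(F)$};
\end{scope}
\begin{scope}[shift={(12,0)}]
\panel{1/1/1,1/2/2,1/3/6,1/4/7,2/1/3,2/2/4,2/3/9,3/1/5,3/2/8}
\node at (2.5,-4.1) {$\rho(T)=\chi^{-1}(F)$};
\end{scope}
\end{tikzpicture}
\caption{A family with one rung, and the tableaux that have it as their ladders and as their chutes.}
\label{fig:example}
\end{figure}

\subsection{The map $\rho$}

\begin{corollary}[{\cite[Cor.~3.9]{ES}}]\label{cor:chi}
The map $\chi:\SYT(\sh)\to\F_\sh$ is a bijection.
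\end{corollary}

\begin{proof}
Reflection in the main diagonal carries the chutes of $T$ to the ladders of its transpose, so $\chi$ is injective by Theorem~\ref{thm:La} for the conjugate shape. The same theorem gives $|\SYT(\sh)|=|\F_\sh|$.
\end{proof}

\begin{definition}[\cite{ES}]
\emph{Rowmotion} on $\SYT(\sh)$ is the bijection $\rho=\chi^{-1}\circ\La$.
\end{definition}

\section{$\kappa$-rowmotion on the lattice of tableaux}\label{sec:kappa}

\subsection{Edge labels in a semidistributive lattice}

A finite lattice is \emph{semidistributive} if $x\vee y=x\vee z$ implies $x\vee(y\wedge z)=x\vee y$, and the dual law also holds. In such a lattice every element $x$ has a \emph{canonical join representation} \cite[Thm.~2.24]{FJN}. This is an irredundant expression $x=\bigvee A$ such that, whenever $x=\bigvee B$, each element of $A$ is below some element of $B$. The \emph{label} of a cover $y\lessdot x$ is the unique $j\in A$ with $y\vee j=x$ \cite[Lem.~19]{Barnard}.

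We only need the following standard restatement:
\begin{equation}\label{eq:label}
\text{the label of $y\lessdot x$ is the least element of }K(y,x)=\{z: z\le x,\ z\not\le y\}.
\end{equation}
Indeed, $j\in K(y,x)$. Any $z\in K(y,x)$ has $y\vee z=x$, so $j\le y$ or $j\le z$, and the first is impossible.

\begin{definition}[\cite{Barnard}]
Let $\Ldown(x)$ and $\Lup(x)$ be the sets of labels on the edges going down and up from $x$. Then $\kappa(x)$ is the unique element $y$ with $\Lup(y)=\Ldown(x)$.
\end{definition}

Barnard proved that such a $y$ exists and is unique. For tableaux, our proof will show this directly.

\subsection{The order on tableaux}

Let $\T_\sh$ be the poset on $\SYT(\sh)$ in which $T\lessdot U$ if $U$ is obtained by exchanging $i$ and $i+1$ for a high descent $i$ of $T$. Equivalently, $T$ is obtained by exchanging $i$ and $i+1$ for an ascent $i$ of $U$. This poset is a semidistributive lattice, being an interval of the weak order \cite{BW,DC}; Proposition~\ref{prop:sd} gives a direct proof.

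By \eqref{eq:Pi}, the chute $P_i$ of $T$ equals the ladder $P_i$ of $U$. We call it the \emph{path of the edge} $T\lessdot U$. Thus
\begin{equation}\label{eq:edges}
\text{the edges going down from $T$ have paths $\La(T)$, and those going up have paths $\chi(T)$.}
\end{equation}

An \emph{inversion} of $T$ is a pair of cells $(C,D)$ such that $D$ is higher than $C$ and $T(C)<T(D)$. Write $\Inv(T)$ for the set of inversions. Going up an edge adds exactly one inversion, formed by the two ends of its path, and removes none. The next lemma is the usual description of the weak order.

\begin{lemma}\label{lem:inv}
We have $T\le U$ if and only if $\Inv(T)\subseteq\Inv(U)$.
\end{lemma}

\begin{proof}
The forward implication is clear. Suppose that $\Inv(T)\subseteq\Inv(U)$ and $T\ne U$. Some cells $C,D$ have $U(D)=U(C)+1$ but $T(D)<T(C)$. They lie in different rows. If $D$ were the lower one, then $(D,C)$ would be an inversion of $T$ but not of $U$. So $(C,D)\in\Inv(U)\setminus\Inv(T)$. Exchanging these two entries of $U$ gives $V\lessdot U$ with $\Inv(T)\subseteq\Inv(V)$, and we finish by induction on $|\Inv(U)|$.
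\end{proof}

\subsection{The main theorem}

\begin{theorem}[{\cite[Thm.~4.14]{ES}}]\label{thm:main}
For every skew shape $\sh$, the maps $\rho$ and $\kappa$ on $\SYT(\sh)$ are equal.
\end{theorem}

The proof rests on the following lemma, which makes no use of joins or meets.

\begin{lemma}\label{lem:label}
Let $T\lessdot U$ be an edge with path $P$. If $J$ is a minimal element of $K(T,U)$, then $\La(J)=\{P\}$.
\end{lemma}

\begin{proof}
Let $C$ and $D$ be the lower and upper ends of $P$. By Lemma~\ref{lem:inv}, $K(T,U)$ consists of the tableaux $Z\le U$ that have the inversion $(C,D)$. Since $J$ has an inversion, it has an ascent. By minimality, every edge going down from $J$ removes $(C,D)$. So $J$ has exactly one ladder $Q$, and it goes from $C$ to $D$.

Let $E$ be a cell in a row strictly between $C$ and $D$. In any tableau with a ladder from $C$ to $D$, the entries of $C$ and $D$ are consecutive. Hence exactly one of $(E,D)$ and $(C,E)$ is an inversion: the first if $E$ is left of the ladder, and the second if $E$ is right of it. As $\Inv(J)\subseteq\Inv(U)$, it is the same pair for $J$ and for $U$. So every such $E$ is on the same side of $Q$ as of $P$, and $Q=P$.
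\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:label} and Lemma~\ref{lem:label}, an edge with path $P$ has label $\La^{-1}(\{P\})$. Two edges therefore have the same label exactly when they have the same path. By \eqref{eq:edges}, for all tableaux $T$ and $V$,
\[
\Lup(V)=\Ldown(T)\iff\chi(V)=\La(T)\iff V=\rho(T).\qedhere
\]
\end{proof}

\subsection{Semidistributivity as a consequence}

The statement of Theorem~\ref{thm:main} presupposes the following known fact. We include a proof to show that nothing about the weak order has to be imported. The first paragraph is the classical construction of joins by transitive closure \cite{GR}. The second applies Lemma~\ref{lem:label} through the standard criterion for semidistributivity recalled in \cite[Sec.~2.1]{AP}.

\begin{proposition}\label{prop:sd}
The poset $\T_\sh$ is a semidistributive lattice.
\end{proposition}

\begin{proof}
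Write $C\succ D$ if $C$ comes after $D$ when the rows are read from top to bottom, each from left to right. Then $\Inv(T)=\{(C,D):C\succ D,\ T(C)<T(D)\}$. This relation is transitive. It also \emph{splits}: if it contains $(C,D)$ and $C\succ E\succ D$, then it contains $(C,E)$ or $(E,D)$. The transitive closure $R$ of $\Inv(T)\cup\Inv(U)$ splits too, since a chain of inversions from $C$ to $D$ either visits $E$ or has a step over $E$, which we can split. These two properties say that reversing the pairs of $R$ in the reading order creates no $3$-cycle, so the result is a total order. Every pair in $R$ points northeast, so no pair within a row or column is reversed. Numbering the cells in the new order gives a standard tableau with inversion set $R$, which is $T\vee U$ by Lemma~\ref{lem:inv}. The tableau with no inversions is a least element, so $\T_\sh$ is a lattice.

Suppose that $T\vee U=T\vee V=W$ but $T\vee(U\wedge V)<W$. Choose $S$ with $T\vee(U\wedge V)\le S\lessdot W$. Then $U,V\in K(S,W)$. By Lemma~\ref{lem:label} and the injectivity of $\La$, the set $K(S,W)$ has only one minimal element $J$. Thus $J\le U\wedge V\le S$, a contradiction. The dual law follows by transposing tableaux, which reverses the order.
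\end{proof}

\section{Further directions}

Problem~5.1 of \cite{ES} asks for chutes and ladders on the linear extensions of any two-dimensional poset. Lemma~\ref{lem:tour} does not mention shapes, and the proof of Lemma~\ref{lem:label} uses only inversion sets, so both may be useful there. One would still need a suitable notion of path in that setting, and we have not pursued this.

\end{document}
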